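\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Cm}{\mathcal{C}_{\max}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Bin}{Bin}

\title{Exact asymptotics for small maximal clusters in critical percolation on random regular graphs of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

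\begin{abstract}
Let $\GG(n,d,p)$ be the result of near-critical $p$-bond percolation on a uniformly random simple $d$-regular graph. We determine, up to a factor $1+o(1)$, the probability that its largest component has fewer than $n^{2/3}/A$ vertices. The result holds in the whole range $1\ll A\ll n^{2/3}$ and uniformly in $3\le d\le n-1$, so it includes the Erd\H{o}s--R\'enyi graph. In particular, the logarithm of this probability is asymptotic to $-\kappa_0\, d\,A^{3/2}/\sqrt{(d-1)(d-2)}$, where $\kappa_0=0.6247\ldots$ is explicit, and the constant in front of the exponential does not depend on $d$. This sharpens and extends the upper bound $\exp(-cA^{3/2})$, which De Ambroggio proved for the Erd\H{o}s--R\'enyi graph and, when $A=O(n^{1/6})$, for fixed $d$. We also obtain an estimate that covers bounded component sizes and values of $p$ outside the critical window.
\end{abstract}

\section{Introduction}

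A largest component $\Cm(\GG)$ of a critical mean-field random graph $\GG$ on $n$ vertices has size of order $n^{2/3}$, and it is not concentrated on that scale. The chance that it is much larger has been studied in detail; see \cite{Pit01,Rob,DR1,DR2}. This paper concerns the opposite deviation, namely
\begin{equation}\label{problem}
\PP(|\Cm(\GG)|\le k)\qquad\text{for } k\ll n^{2/3}.
\end{equation}

Let $3\le d\le n-1$ with $dn$ even, and let $\GG(n,d)$ be a uniformly chosen simple $d$-regular graph on $[n]$. Keeping each of its edges independently with probability $p$ gives the graph $\GG(n,d,p)$. For $d=n-1$ this is the Erd\H{o}s--R\'enyi graph $\GG(n,p)$. The critical window is $p=(1+\lambda n^{-1/3})/(d-1)$ with $\lambda$ bounded. This was shown by Nachmias and Peres \cite{NP} and by Pittel \cite{Pit08} for fixed $d$, and by Joos and Perarnau \cite{JP} for all $d$.

For $\GG(n,p)$ with $\lambda$ fixed, Pittel \cite[Corollary 2]{Pit01} found the left tail of the limit law of $n^{-2/3}|\Cm|$. As $A\to\infty$, it has the form
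\begin{equation}\label{pittel}
\lim_{n\to\infty}\PP(|\Cm(\GG(n,p))|<n^{2/3}/A)\sim C(\lambda)\exp\big(-c_1A^{3/2}-c_2\lambda A-c_3\lambda^2A^{1/2}\big).
\end{equation}
Using random walk estimates, De Ambroggio \cite[Theorem 1.1]{DA} proved that
\begin{equation}\label{source}
\PP(|\Cm(\GG)|<n^{2/3}/A)\le \exp(-cA^{3/2})
\end{equation}
for fixed $\lambda$ in two cases: for $\GG(n,p)$ when $A_0\le A=o(n^{2/3})$, and for $\GG(n,d,p)$ when $d$ is fixed and $A_0\le A=O(n^{1/6})$. He suggested that $A^{3/2}$ is the true order in the second case too. For general $d=d(n)$, the best bound we know of is $20A^{-1/2}$, from \cite{JP}.

\subsection{Main result}

We replace \eqref{source} by an asymptotic formula that holds for every degree. Write
\[
p=\frac{1+\eps}{d-1},\qquad p_c\coloneqq\frac1{d-1},\qquad \sigma_d\coloneqq\sqrt{\frac{d-2}{d-1}},\qquad a_d\coloneqq\frac{d}{\sqrt{(d-1)(d-2)}}.
\]
The exponential rate in \eqref{problem} is the solution of a one-dimensional optimisation problem. Put
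\[
\rho_j\coloneqq \frac{d\,((d-1)j)!}{j!\,((d-2)j+2)!}\,p_c^{\,j-1}(1-p_c)^{(d-2)j+2},\qquad R(\theta)\coloneqq\sum_{j=1}^k\rho_je^{j\theta},
\]
and let $\Phi=\Phi(d,p,k)$ be the maximum of
\begin{equation}\label{defphi}
\phi(\theta)\coloneqq\theta-\log(1+\eps)+\frac{d-2}{2}\log\Big(\frac{d(d-2)}{(1-p)(d-1)^2}-\frac{2R(\theta)}{(d-2)(1+\eps)}\Big).
\end{equation}
The function $\phi$ is defined on a half-line, is strictly concave, and tends to $-\infty$ at both ends. So it has a unique maximiser $\theta_*$.

The limiting behaviour is expressed through two functions that do not involve $d$:
\[
g(s)\coloneqq\int_0^\infty\frac{e^{st}\one_{\{t\le1\}}-1-st}{\sqrt{2\pi}\;t^{5/2}}\,dt=\frac1{\sqrt{2\pi}}\sum_{i\ge0}\frac{s^i}{i!\,(i-\frac32)},\qquad f(s)\coloneqq\int_0^\infty\frac{e^{st}\one_{\{t\le 1\}}-e^{-t}}{t}\,dt.
\]
The integral shows that $g''>0$ and that $g'$ maps $\mathbb R$ onto $\mathbb R$. Let $s_x$ be the solution of $g'(s_x)=x$, and set
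\[
I(x)\coloneqq\frac{x^3}{6}+xs_x-g(s_x),\qquad \Psi(x)\coloneqq\Big(\frac{e^{f(s_x)}}{2g''(s_x)^2}\Big)^{1/4}.
\]

\begin{thm}\label{main}
Let $3\le d=d(n)\le n-1$, with $dn$ even.
\begin{itemize}
\item[(a)] Suppose that $k\to\infty$, that $k=o(n^{2/3})$, and that $x\coloneqq\eps\sqrt k/\sigma_d$ is bounded. Then, uniformly in $d$,
\[
\PP(|\Cm(\GG(n,d,p))|\le k)=(1+o(1))\,\Psi(x)\,e^{-n\Phi},\qquad\text{and}\qquad \Phi=\frac{a_dI(x)}{k^{3/2}}+O(k^{-2}).
\]
\item[(b)] For every $K>1$ there are constants $A_0$ and $C$, depending only on $K$, with the following property. If
\begin{equation}\label{condK}
1/K\le (d-1)p\le K\qquad\text{and}\qquad p\le 1-1/K,
\end{equation}
then for every integer $1\le k\le n^{2/3}/A_0$,
\[
\big|\log\PP(|\Cm(\GG(n,d,p))|\le k)+n\Phi\big|\le C(1+\eps_+^2k),\qquad\text{where }\eps_+\coloneqq\max(\eps,0).
\]
\end{itemize}
\end{thm}

Inside the critical window, part (a) takes a more explicit form. The number $s_0=0.8540\ldots$ is the root of $\sum_{i\ge0}s^i/(i!\,(2i-1))$. Define
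\[
\kappa_0\coloneqq\frac{2e^{s_0}}{3\sqrt{2\pi}}\approx0.625,\quad \kappa_1\coloneqq s_0,\quad \kappa_2\coloneqq\frac{s_0}{3\kappa_0}\approx0.456,\quad \kappa_3\coloneqq\frac16-\frac{s_0(2s_0-1)}{27\kappa_0^2}\approx0.109.
\]

\begin{cor}\label{window}
Let $p=(1+\lambda n^{-1/3})/(d-1)$ with $\lambda$ bounded, and let $A\to\infty$ with $A=o(n^{2/3})$. Then, uniformly in $3\le d\le n-1$,
\begin{multline*}
\PP(|\Cm(\GG(n,d,p))|<n^{2/3}/A)\\
=(\Psi(0)+o(1))\exp\Big(-a_d\Big[\kappa_0A^{3/2}+\frac{\kappa_1\lambda}{\sigma_d}A+\frac{\kappa_2\lambda^2}{\sigma_d^2}A^{1/2}+\frac{\kappa_3\lambda^3}{\sigma_d^3}\Big]+O\Big(\frac{A^2}{n^{1/3}}\Big)\Big),
\end{multline*}
where $\Psi(0)\approx1.214$. For $\GG(n,p)$ with $p=(1+\lambda n^{-1/3})/n$, the same formula holds with $a_d$ and $\sigma_d$ replaced by $1$.
\end{cor}

\begin{obs}
The term $A^2n^{-1/3}$ is always $o(A^{3/2})$, and it tends to zero when $A=o(n^{1/6})$. It appears only because we have expanded $\Phi$. Since $1<a_d\le 3/\sqrt2$, the corollary gives an $A_0=A_0(\lambda)$ such that
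\[
e^{-1.4A^{3/2}}\le\PP(|\Cm(\GG(n,d,p))|<n^{2/3}/A)\le e^{-0.6A^{3/2}}
\]
for all $d$ and all $A_0\le A\le n^{2/3}/A_0$. The same holds for $\GG(n,p)$. This contains both cases of \eqref{source} and shows that the exponent $3/2$ is optimal.
\end{obs}

\begin{obs}
With $k=n^{2/3}/A$ and $\eps=\lambda n^{-1/3}$, part (a) allows $|\lambda|=O(\sqrt A)$. This is the scale on which $\lambda$ starts to affect the leading constant. Part (b) determines \eqref{problem} up to a constant factor whenever $\eps_+=O(k^{-1/2})$, which includes bounded $k$ and the subcritical regime. For $\eps>0$ we have $\Phi\ge c\eps^3$, as noted after \eqref{phi0}. So the error in (b) is always $O(1+|n\Phi|^{2/3})$, and the logarithm of \eqref{problem} is asymptotic to $-n\Phi$ whenever $n\Phi\to\infty$. We do not identify the prefactor outside the setting of (a).
\end{obs}

\subsection{Related work}

The results closest to ours are \eqref{pittel} and \eqref{source}. In particular, the case $d=n-1$ of Corollary \ref{window}, with $n\to\infty$ taken before $A\to\infty$, is Pittel's. For unusually large components, asymptotics for $\GG(n,p)$ were found in \cite{Pit01,Rob}. De Ambroggio and Roberts gave bounds that match up to constants, for $\GG(n,p)$ in \cite{DR1} and for fixed $d$ in \cite{DR2}. Andreis, K\"onig and Patterson \cite{AKP} proved a large deviation principle at speed $n$ for the component sizes of $\GG(n,p)$. The probabilities in Theorem \ref{main}(a) are $e^{-o(n)}$, so they are not visible at that speed.

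Our proof is enumerative, as Pittel's is, and uses no exploration process. Splitting a graph into trees, unicyclic components and complex components, and describing the last by their kernels, goes back to Wright \cite{Wri} and to Janson, Knuth, \L uczak and Pittel \cite{JKLP}. Reading a coefficient as a local probability for a sum of independent variables is also classical; see \cite{Kol}.

To reach all degrees we need the probability that $\GG(n,d)$ contains a given sparse spanning graph. When $d$ or $n-d$ is small, this follows from a theorem of McKay \cite{McK85}, as is done for spanning trees in \cite{GIKM}. Dense graphs are treated in \cite{McK11}, and \cite{IM,LMT} contain recent related estimates. We give a short direct argument for the range that we need. It compares two vertices by moving edges between them, an idea used by Liebenau and Wormald \cite{LW}. We implement it with the resampling step of the Curveball algorithm \cite{Ver,CBS}.

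\subsection{Notation and structure of the paper}

\paragraph{Notation.} We write $b\coloneqq d-2$ and $N\coloneqq dn/2$, and $(d)_i$ is a falling factorial. If $H$ is a multigraph on $[n]$, then $m$ is its number of edges and $h_v$ is the degree of $v$. From now on \eqref{condK} is assumed; in the setting of Theorem \ref{main}(a) it holds with $K=3$ for large $n$. The positive constants $c,C$ may vary between occurrences. They, and all error terms, may depend on $K$ and on the bound for $|x|$, but they are uniform in $d$.

\paragraph{Structure of the paper.} Section \ref{secmain} deduces the main results from two propositions and proves the one that concerns the configuration model. Section \ref{seccomp} proves the other, which compares that model with $\GG(n,d,p)$.

\subsection{Some useful tools}

Harris' inequality \cite{Har} says that two decreasing events are positively correlated under a product measure on $\{0,1\}^N$. The next lemma is Freedman's inequality \cite{Fre} applied to a Doob martingale.

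\begin{lem}\label{freedman}
Let $F$ be a function of $N$ independent Bernoulli$(p)$ variables that changes by at most $a$ when one variable is changed. Then $\PP(|F-\EE F|\ge t)\le2\exp\big(-t^2/(2a^2Np+2at)\big)$ for $t>0$.
\end{lem}

\begin{thm}[{McKay \cite[Theorem 4.6]{McK85}}]\label{mckay}
Let $r_1,\dots,r_n$ be non-negative integers with even sum $M$ and maximum $r\ge1$. Let $H$ be a simple graph on $[n]$ with maximum degree $h$, and suppose that $\hat\Delta\coloneqq2+r(\frac32r+h+1)\le M/4$. Then the number of simple graphs with degrees $(r_v)$ that share no edge with $H$ is
\[
\frac{(M-1)!!}{\prod_v r_v!}\exp\Big(\frac14-\frac14\Big(\frac1M\sum_vr_v^2\Big)^2-\frac1M\sum_{uv\in H}r_ur_v+O\big(\hat\Delta^2/M\big)\Big).
\]
\end{thm}

Finally, $j\rho_j$ is the probability that the cluster of the root has $j$ vertices in critical percolation on the infinite $d$-regular tree \cite{FE}. We will use that
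\begin{equation}\label{rho}
\sum_{j\ge1}j\rho_j=1,\qquad \bar\rho\coloneqq\sum_{j\ge1}\rho_j=\frac{b}{2(d-1)},\qquad \rho_j=\frac{a_d}{\sqrt{2\pi}}\,j^{-5/2}e^{O(1/j)}.
\end{equation}
The first identity says that the cluster is almost surely finite. Given that it has size $j$, the root has mean degree $2(j-1)/j$. Hence $dp_c=2-2\bar\rho$, which is the second identity. The third statement is Stirling's formula applied to
\[
\rho_j=\frac{db^2}{(d-1)(bj+1)(bj+2)}\binom{(d-1)j}{j}p_c^{\,j}(1-p_c)^{bj}.
\]

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Heuristic derivation of the formula}

This subsection is only motivation. Take $p=p_c$. The numbers of tree components of the various sizes $j$ resemble independent Poisson variables with means $n\rho_j$, conditioned to cover $n$ vertices in total. Forbidding sizes above $k$ frees about $n/\sqrt k$ vertices, which the smaller trees must absorb. The cheapest way to do this is to tilt the means by $e^{sj/k}$. By \eqref{rho}, the total size is restored when $g'(s)=0$, and the cost is $\exp(a_dg(s_0)nk^{-3/2})$.

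Two polynomial factors accompany this exponential. The local limit theorem for the total size gives $k^{-1/4}$. Unicyclic components of size $j$ have intensity about $1/(4j)$, and together they give $k^{1/4}$. These factors cancel and leave a constant. Components with more than one cycle are negligible because $k\ll n^{2/3}$.

\subsection{Reduction to the configuration model}

In the configuration model \cite{Bol}, each vertex receives $d$ half-edges and all half-edges are paired uniformly at random. Let $\pi$ be the law of the multigraph obtained by keeping each of the $N$ resulting edges independently with probability $p$. Let $H$ be a simple graph on $[n]$ with maximum degree at most $d$, and put
\[
\wt(H)\coloneqq\prod_v(d)_{h_v},\qquad Q(H)\coloneqq\frac{(dn-2m-1)!!}{(dn-1)!!}\,\wt(H).
\]
There are $\wt(H)$ ways to assign half-edges to the edges of $H$, and in both models the graph has exactly $N$ edges before percolation. Therefore
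\begin{equation}\label{laws}
\pi(H)=p^m(1-p)^{N-m}Q(H),\qquad \PP(\GG(n,d,p)=H)=p^m(1-p)^{N-m}\,\PP(H\subset\GG(n,d)).
\end{equation}
Let $\cS$ be the set of \emph{simple} graphs on $[n]$ whose components all have at most $k$ vertices. We write $\PP(\cS)$ for $\PP(\GG(n,d,p)\in\cS)$, which is the probability in Theorem \ref{main}, and similarly for other sets of graphs.

\begin{prop}\label{compare}
We have $\PP(\cS)=\Theta(\pi(\cS))$. If $\eps\to0$ and $\pi(\cS)=e^{-o(n)}$, then $\PP(\cS)\sim e^{3/4}\pi(\cS)$.
\end{prop}

\begin{prop}\label{config}
If $1\le k=o(n^{2/3})$, then $\log\pi(\cS)=-n\Phi+O(1+\eps_+^2k)$. In the setting of Theorem \ref{main}(a), we have $\pi(\cS)\sim e^{-3/4}\Psi(x)e^{-n\Phi}$.
\end{prop}

We also need to locate $\theta_*$. Put
\[
\alpha\coloneqq\frac{2(1-p)(d-1)}{p\,d\,b^2},\qquad \zeta\coloneqq\frac{d\eps}{b-\eps}.
\]
Since $b-\eps=(1-p)(d-1)$, condition \eqref{condK} gives $b\alpha=\Theta(1)$ and $\zeta\le C\eps_+$. The definition \eqref{defphi} can be rearranged in two ways:
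\begin{align}
\phi(\theta)&=\theta-\log(1+\eps)+\frac b2\log\frac{db\,(1-\alpha R(\theta))}{(1-p)(d-1)^2}\label{phiA}\\
&=\theta-\frac d2\log(1+\eps)+\frac b2\log\Big(1+\zeta-\frac2b\big(R(\theta)-\bar\rho\big)\Big).\label{phiB}
\end{align}
For $\eps>-1/2$ let $\phi_0(\eps)\coloneqq\frac b2\log(1+\zeta)-\frac d2\log(1+\eps)$. Then
\begin{equation}\label{phi0}
\phi_0(0)=0,\qquad\phi_0'(\eps)=\frac{d(d-1)\,\eps^2}{2(1+\eps)(b-\eps)(b+(d-1)\eps)}.
\end{equation}
As $R(0)\le\bar\rho$, this shows in passing that $\Phi\ge\phi(0)\ge\phi_0(\eps)\ge c\eps^3$ when $\eps>0$.

\begin{lem}\label{scaling}
In the setting of Theorem \ref{main}(a),
\[
\Phi=a_dI(x)k^{-3/2}+O(k^{-2}),\quad k\theta_*=s_x+o(1),\quad \alpha R(\theta_*)\sim\frac1d,\quad \frac{R''(\theta_*)}{R'(\theta_*)}\sim a_d\,g''(s_x)\sqrt k.
\]
\end{lem}

\begin{proof}
Let $s$ range over a bounded interval. The integrand defining $g(s)$ is $O(t^{-1/2})$ on $(0,1)$, with derivative $O(t^{-3/2})$. On $(1,\infty)$ it is $O(t^{-3/2})$, with derivative $O(t^{-5/2})$. Its Riemann sums of mesh $1/k$ therefore have error $O(k^{-1/2})$, and \eqref{rho} gives
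\begin{equation}\label{Rexp}
R(s/k)-\bar\rho-\frac sk=\sum_{j\ge1}\rho_j\Big(e^{sj/k}\one_{\{j\le k\}}-1-\frac{sj}k\Big)=\frac{a_dg(s)}{k^{3/2}}+O(k^{-2}).
\end{equation}
In the same way, $R'(s/k)\to1$ and $R''(s/k)\sim a_dg''(s)\sqrt k$.

Since $\eps=\sigma_dx/\sqrt k$, we have $\zeta=a_dxk^{-1/2}+O(k^{-1})$, and \eqref{phi0} gives $\phi_0(\eps)=\frac16a_dx^3k^{-3/2}+O(k^{-2})$. Substituting into \eqref{phiB},
\[
\phi(s/k)=\phi_0(\eps)+\frac sk-\frac{R(s/k)-\bar\rho}{1+\zeta}+O(k^{-2})=\frac{a_d}{k^{3/2}}\Big(\frac{x^3}6+xs-g(s)\Big)+O(k^{-2}).
\]
The last bracket is strictly concave in $s$ and takes its maximum $I(x)$ at $s_x$. As $\phi$ is concave, the first two claims follow. The other two follow from \eqref{Rexp}, the relation $\alpha\bar\rho\sim1/d$, and the estimates for $R'$ and $R''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the setting of (a), Lemma \ref{scaling} gives the expansion of $\Phi$, and in particular $\Phi\to0$. So $\pi(\cS)=e^{-o(n)}$ by Proposition \ref{config}, and the second halves of the two propositions give (a).

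If (b) failed, then for each integer $i$ there would be a counterexample with $A_0=C=i$. Along these counterexamples $n\to\infty$ and $k=o(n^{2/3})$, which contradicts the first halves of the two propositions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{window}]
The series for $g$ gives $sg'(s)-\frac32g(s)=e^s/\sqrt{2\pi}$. Evaluating this identity and its first two derivatives at $s_0$ yields
\[
g(s_0)=-\kappa_0,\qquad g''(s_0)=\frac{3\kappa_0}{2s_0},\qquad g'''(s_0)=\Big(1-\frac1{2s_0}\Big)g''(s_0).
\]
Since $I'(x)=x^2/2+s_x$ and $\frac{d}{dx}s_x=1/g''(s_x)$, it follows that $I(x)=\kappa_0+\kappa_1x+\kappa_2x^2+\kappa_3x^3+O(x^4)$.

Apply Theorem \ref{main}(a) with $k=\lceil n^{2/3}/A\rceil-1$. Writing $A'\coloneqq n^{2/3}/k$, we have $x=\lambda/(\sigma_d\sqrt{A'})\to0$ and $n/k^2=O(A^2n^{-1/3})$. This gives the formula with $A'$ in place of $A$. Replacing $A'$ by $A$ changes the exponent by $O(A^{3/2}/k)=O(A^2n^{-1/3})$.

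For $\GG(n,p)$ take $d=n-1$. Then $a_d$ and $\sigma_d$ are $1+O(1/n)$, and the different parametrisation of $p$ shifts $\lambda$ by $O(n^{-2/3})$. The exponent changes by $O(A^{3/2}/n+An^{-2/3})=o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{config}}

Throughout this subsection $1\le k=o(n^{2/3})$.

\subsubsection{Generating functions}

By the generating function of a class of labelled graphs we mean $\sum_H\wt(H)z^{|H|}/|H|!$, where $|H|$ is the number of vertices. We substitute $z=z_ce^\theta$, with $z_c\coloneqq p_c(1-p_c)^b/d$, and we write $\langle F\rangle_j$ for the coefficient of $e^{j\theta}$ in a series $F$.

\paragraph{Trees.} There are $(j-2)!/\prod_v(h_v-1)!$ trees on $[j]$ with degrees $(h_v)$. So for $j\ge2$ the trees on $[j]$ have total weight $(j-2)!\,d^j\binom{(d-1)j}{j-2}$, and for $j=1$ the weight is $1$. Comparing with the definition of $\rho_j$, the trees with at most $k$ vertices have generating function
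\begin{equation}\label{trees}
T_k(\theta)=\frac{d-1}{db^2}\,R(\theta).
\end{equation}

\paragraph{Unicyclic graphs.} Let $y$ be the generating function of rooted trees whose root carries one extra half-edge, which is counted in its degree. Then $y=dz(1+y)^{d-1}$. A vertex of degree $i$ in the $2$-core, together with the trees hanging from it, contributes $z(d)_i(1+y)^{d-i}$. For $i=2$ this equals $\beta\coloneqq(d-1)y/(1+y)$, and the equation for $y$ becomes
\begin{equation}\label{beta}
\beta=e^\theta\,\psi(\beta),\qquad \psi(t)\coloneqq\Big(1+\frac{1-t}{b}\Big)^{-b}.
\end{equation}
Here $\psi$ is the probability generating function of a negative binomial law with mean $1$, variance $1+1/b$ and uniformly bounded third moment. Thus $\beta$ is the generating function of the total size of a critical branching process, and $\beta(\theta)<1$ for $\theta<0$.

For $\theta<0$, equation \eqref{beta} reads $|\theta|=-\log\beta-b\log(1+(1-\beta)/b)$. The right-hand side is at least $(1-\beta)^2/2$, and for $\beta\ge1/2$ it equals $(1-\beta)^2/(2\sigma_d^2)+O((1-\beta)^3)$. Hence
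\begin{equation}\label{betaest}
1-\beta(-t)\ge c\sqrt t\quad\text{for }0<t\le1,\qquad 1-\beta(-t)\sim\sigma_d\sqrt{2t}\quad\text{as }t\downarrow0.
\end{equation}
Connected unicyclic graphs have generating function
\begin{equation}\label{U}
U(\theta)=\sum_ju_je^{j\theta}=\sum_{i\ge3}\frac{\beta^i}{2i}=-\frac12\log(1-\beta)-\frac\beta2-\frac{\beta^2}4.
\end{equation}
Let $\Sigma_j$ be a sum of $j$ independent variables with generating function $\psi$. Lagrange inversion gives $\langle\beta^i\rangle_j=\frac ij\PP(\Sigma_j=j-i)$. By the Berry--Esseen theorem,
\begin{equation}\label{uj}
u_j=\frac{\PP(\Sigma_j\le j-3)}{2j}=\frac1{4j}+O(j^{-3/2}).
\end{equation}
We put $U_k(\theta)\coloneqq\sum_{j\le k}u_je^{j\theta}$.

\paragraph{Complex graphs.} The excess of a connected graph is its number of edges minus its number of vertices. For $r\ge1$, let $W_r$ be the generating function of connected simple graphs of excess $r$. Let $W_{r,k}$ be its restriction to graphs with at most $k$ vertices.

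\begin{lem}\label{complex}
For all $r,k\ge1$ we have $W_{r,k}(0)\le\big(Cd^2\max(r,k^{3/2})\big)^r$.
\end{lem}

\begin{proof}
Suppressing the vertices of degree two in the $2$-core gives the kernel. It has $v\le2r$ vertices, $v+r$ edges, and degrees $i_1,\dots,i_v\ge3$ with $\sum_l(i_l-2)=2r$. There are $v!\prod_li_l!$ ways to order the kernel vertices and the half-edges at each of them. A graph with such orderings is determined by a pairing of the $2v+2r$ half-edges, a rooted tree at each kernel vertex, and a sequence of rooted trees along each kernel edge. So for $\theta<0$,
\[
W_r(\theta)\le\sum_{v=1}^{2r}\frac{(2v+2r-1)!!}{v!\,(1-\beta)^{v+r}}\sum_{i_1,\dots,i_v}\ \prod_{l=1}^v\frac{z(d)_{i_l}(1+y)^{d-i_l}}{i_l!}.
\]
We have $z(d)_i(1+y)^{d-i}\le d^{i-2}\beta\le d^{i-2}$ and $\sum_{i\ge3}1/i!<1$. Also $(2v+2r-1)!!/v!\le2^{v+r}(v+r)!/v!\le(24r)^r$. Hence $W_r(\theta)\le(Crd^2)^r(1-\beta)^{-3r}$. To finish, use $W_{r,k}(0)\le e^{tk}W_r(-t)$ with $t=\min(1,r/k)$, together with \eqref{betaest}.
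\end{proof}

\paragraph{Assembling the components.} We first discard some atypical graphs. For a large constant $B$, let $\cA_B$ be the set of multigraphs on $[n]$ such that
\[
\max_vh_v\le\log n,\qquad m\le\frac{1+p}{2}N,\qquad\sum_vh_v^4\le Bn.
\]
On $\cA_B$ we have $dn-2m\ge dn/(2K)$.

Consider percolation on any fixed $d$-regular multigraph. Then $m$ has law $\Bin(N,p)$, and each $h_v$ is stochastically dominated by $2\Bin(d,p)$, where $dp\le2K$. A union bound, Chebyshev's inequality and Markov's inequality show that $\cA_B$ has probability at least $1-C/B-o(1)$. Both $\cA_B$ and $\cS$ are decreasing events. Applying Harris' inequality and then averaging over the underlying multigraph, we get
\begin{equation}\label{harris}
\pi(\cS\cap\cA_B)\ge\big(1-C/B-o(1)\big)\pi(\cS),\qquad \PP(\cS\cap\cA_B)\ge\big(1-C/B-o(1)\big)\PP(\cS).
\end{equation}

Suppose that $H\in\cS$ has $i$ tree components and that its other components have total excess $r$. Then $m=n-i+r$. Define
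\[
\pi_i\coloneqq p^{n-i}(1-p)^{N-n+i}\,\frac{(bn+2i-1)!!}{(dn-1)!!}.
\]
By \eqref{laws}, $\pi(H)=\pi_i\wt(H)$ if $r=0$. For general $r$ and $H\in\cA_B$,
\[
\pi(H)\le\pi_i\wt(H)\Big(\frac{p}{(1-p)(dn-2m)}\Big)^r\le\pi_i\wt(H)\Big(\frac{C_0}{d^2n}\Big)^r,
\]
where $C_0$ depends only on $K$. Every component of such an $H$ has excess at most $k\log n$. We therefore set
\[
V(\theta)\coloneqq\sum_{1\le r\le k\log n}\Big(\frac{C_0}{d^2n}\Big)^rW_{r,k}(\theta).
\]
Since $\max(k\log n,k^{3/2})=o(n)$, Lemma \ref{complex} gives $V(0)=o(1)$.

By the binomial series and \eqref{trees}, $\sum_{i\ge0}\pi_iT_k^i/i!=\pi_0(1-\alpha R)^{-(bn+1)/2}$. For a series $F$ with non-negative coefficients, put
\[
\cZ(F)\coloneqq n!\,\pi_0\,z_c^{-n}\,\big\langle(1-\alpha R)^{-(bn+1)/2}F\big\rangle_n.
\]
By the exponential formula, the graphs in $\cS$ with $r=0$ have total mass $\cZ(e^{U_k})$, and $\pi(\cS\cap\cA_B)\le\cZ(e^{U_k+V})$. The last bound does not involve $B$, so \eqref{harris} yields
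\begin{equation}\label{sandwich}
\cZ(e^{U_k})\le\pi(\cS)\le(1+o(1))\,\cZ(e^{U_k+V}).
\end{equation}

\subsubsection{A local limit theorem}

Let $\nu(\theta)=\sum_j\nu_je^{j\theta}\coloneqq-\frac b2\log(1-\alpha R(\theta))$. All $\nu_j$ are non-negative, and $\nu_j\ge\frac{b\alpha}2\rho_j\ge cj^{-5/2}$ for $j\le k$. By \eqref{phiA}, $\nu'(\theta_*)=1$. Define
\[
\xi\coloneqq\alpha R(\theta_*),\qquad\omega\coloneqq\nu''(\theta_*),\qquad Y\coloneqq\max(1,e^{k\theta_*}),\qquad
\ell\coloneqq\begin{cases}k&\text{if }\theta_*\ge-1/k,\\ \lceil1/|\theta_*|\rceil&\text{otherwise.}\end{cases}
\]
The integer $\ell\le k$ is the effective cut-off for component sizes after tilting.

\begin{lem}\label{saddle}
We have $\xi\le2/3$, $Y\le C(1+\eps_+^2k)$ and $\ell\theta_*\ge-C$. Moreover,
\[
\omega=\frac{R''(\theta_*)}{R'(\theta_*)}+\frac2b,\qquad c\sqrt\ell\le\omega\le CY\sqrt\ell,\qquad\nu'''(\theta_*)\le C\ell\omega.
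\]
In particular, $\ell=o(\sqrt{n\omega})$.
\end{lem}

\begin{proof}
The equation $\nu'(\theta_*)=1$ reads $\frac{b\alpha}2R'(\theta_*)=1-\xi$. As $R'\ge R$, it gives $\xi\le2/d$, and hence $R'(\theta_*)=\Theta(1)$. Since $R'(\theta)\le e^\theta$ for $\theta\le0$, we get $\theta_*\ge-C$, and so $\ell\theta_*\ge-C$. Together with the definitions of $\ell$ and $Y$, this shows that
\begin{equation}\label{tilt}
e^{j\theta_*}\ge c\quad\text{for }j\le\ell,\qquad e^{j\theta_*}\le Ye^{1-j/\ell}\quad\text{for }j\le k.
\end{equation}
By \eqref{rho} it follows that $c\sqrt\ell\le R''(\theta_*)\le CY\sqrt\ell$. We also have $R'''(\theta_*)\le C\ell R''(\theta_*)$. This is immediate if $\ell=k$, and otherwise $Y=1$ and \eqref{tilt} gives $R'''(\theta_*)\le C\ell^{3/2}$. At $\theta_*$, differentiation gives
\[
\nu''=\frac{R''}{R'}+\frac2b,\qquad\nu'''=\frac{R'''}{R'}+\frac6b\frac{R''}{R'}+\frac8{b^2}.
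\]
This proves the claims about $\omega$ and $\nu'''$. It also gives $\ell^2/(n\omega)\le Ck^{3/2}/n\to0$.

To bound $Y$ we may assume that $\theta_*>0$. Then $R(\theta_*)\ge R(0)\ge\bar\rho-Ck^{-3/2}$, and differentiating \eqref{phiB} gives
\[
R'(\theta_*)=1+\zeta-\tfrac2b\big(R(\theta_*)-\bar\rho\big)\le1+C\eps_++Ck^{-3/2}.
\]
On the other hand $R'(0)\ge1-Ck^{-1/2}$, and the terms with $k/2\le j\le k$ show that $R'(\theta_*)-R'(0)\ge ck^{-1/2}(\sqrt Y-1)$. Hence $\sqrt Y\le C(1+\eps_+\sqrt k)$.
\end{proof}

Put $n'\coloneqq n+1/b$, so that $(1-\alpha R)^{-(bn+1)/2}=e^{n'\nu}$. Let $\Xi\coloneqq\sum_jj\Pi_j$, where the $\Pi_j$ are independent Poisson variables with means $n'\nu_je^{j\theta_*}$. Then
\begin{equation}\label{Xi}
\PP(\Xi=j)=\langle e^{n'\nu}\rangle_j\,e^{j\theta_*-n'\nu(\theta_*)}.
\end{equation}

\begin{lem}\label{llt}
Uniformly in $j\in\mathbb Z$, we have $\sqrt{2\pi n\omega}\;\PP(\Xi=n-j)=e^{-j^2/(2n\omega)}+o(1)$.
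\end{lem}

\begin{proof}
By Lemma \ref{saddle}, the characteristic function of $\Xi$ is
\[
\chi(t)=\exp\Big(n'\sum_j\nu_je^{j\theta_*}(e^{\mathrm ijt}-1)\Big)=\exp\Big(\mathrm in't-\frac{n'\omega t^2}{2}\big(1+O(\ell|t|)\big)\Big).
\]
Since $\ell=o(\sqrt{n\omega})$, the characteristic function of $(\Xi-n)/\sqrt{n\omega}$ converges pointwise to the standard Gaussian one. Moreover $|\chi(t)|\le e^{-n\omega t^2/4}$ for $|t|\le c_1/\ell$, if $c_1>0$ is small enough. By Fourier inversion and dominated convergence, it remains to show that $\sqrt{n\omega}\int_{c_1/\ell}^\pi|\chi(t)|\,dt\to0$.

We claim that, for $c_1/\ell\le t\le\pi$,
\begin{equation}\label{minor}
\sum_{j\le k}j^{-5/2}e^{j\theta_*}(1-\cos jt)\ge c\max\big(t^{3/2},\ \ell^{-3/2}\sqrt Y\big).
\end{equation}
By \eqref{tilt}, the terms with $j\le\min(\ell,\pi/t)$ contribute at least $ct^2\sum j^{-1/2}\ge ct^{3/2}$. This proves \eqref{minor} if $Y=1$. If $Y>1$, then $\ell=k$, and $e^{j\theta_*}\ge\sqrt Y$ for $j\ge k/2$. It then suffices to know that $\sum_{k/2\le j\le k}(1-\cos jt)\ge ck$. For $k=1$ this is clear. For $k\ge2$ the sum has $J\ge\max(2,k/2)$ terms, and it is at least $J-|\sin(Jt/2)/\sin(t/2)|\ge cJ$, because $c_1/(2J)\le t\le\pi$.

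Using \eqref{minor}, the bound $\omega\le CY\sqrt\ell$ and $\ell^{3/2}\le n$, we conclude that
\[
\sqrt{n\omega}\int_{c_1/\ell}^\pi|\chi(t)|\,dt\le C\sqrt{nY}\,\ell^{1/4}e^{-c\sqrt Y}\int_0^\infty e^{-cnt^{3/2}}dt\le C\big(\ell^{3/2}/n\big)^{1/6}\to0.\qedhere
\]
\end{proof}

\subsubsection{Completing the proof}

Stirling's formula gives
\[
n!\,\pi_0\,z_c^{-n}=(1+O(1/n))\sqrt{2\pi n}\,\Big[(1+\eps)\Big(\frac{(1-p)(d-1)^2}{db}\Big)^{b/2}\Big]^n.
\]
Combining this with \eqref{phiA}, \eqref{Xi} and Lemma \ref{llt}, we obtain, uniformly in $F$,
\begin{equation}\label{master}
\cZ(F)=\frac{e^{-n\Phi}}{\sqrt{(1-\xi)\omega}}\sum_{j\ge0}\langle F\rangle_j\,e^{j\theta_*}\gamma_j,\qquad\text{where } 0\le\gamma_j=e^{-j^2/(2n\omega)}+o(1).
\end{equation}
For $j\le\ell$ we have $|e^{j\theta_*}-1|\le CYj/\ell$. Hence \eqref{uj} and \eqref{tilt} give
\begin{equation}\label{Uest}
U_k(\theta_*)=\tfrac14\log\ell+O(Y),\qquad U_k'(\theta_*)=O(Y\ell).
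\end{equation}
The same estimates hold at $\tilde\theta\coloneqq\min(\theta_*,0)$, with $1$ in place of $Y$. Also $V(\theta_*)\le YV(0)=o(Y)$.

\paragraph{The general estimate.} By \eqref{sandwich}, \eqref{master}, \eqref{Uest} and Lemma \ref{saddle},
\[
\pi(\cS)\le C\omega^{-1/2}e^{U_k(\theta_*)+V(\theta_*)}e^{-n\Phi}\le e^{-n\Phi+CY}.
\]
For the lower bound, take $F=e^{U_k}$ in \eqref{master} and use $e^{j\theta_*}\ge e^{j\tilde\theta}$. The weights $\langle F\rangle_je^{j\tilde\theta}$ have total mass $e^{U_k(\tilde\theta)}\ge c\ell^{1/4}$. After normalisation their mean is $U_k'(\tilde\theta)=O(\ell)=o(\sqrt{n\omega})$. By Markov's inequality, all but a fraction $o(1)$ of the mass lies where $\gamma_j=1+o(1)$. Therefore
\[
\pi(\cS)\ge c\,\ell^{1/4}\omega^{-1/2}e^{-n\Phi}\ge cY^{-1/2}e^{-n\Phi}.
\]
As $Y\le C(1+\eps_+^2k)$, the first claim of Proposition \ref{config} follows.

\paragraph{The prefactor.} In the setting of Theorem \ref{main}(a) we have $Y=O(1)$. The argument with Markov's inequality now applies at $\theta_*$ itself, so the sum in \eqref{master} is $(1+o(1))e^{U_k(\theta_*)}$ for $F=e^{U_k}$. For $F=e^{U_k}(e^V-1)$ the sum is $o(e^{U_k(\theta_*)})$. Thus \eqref{sandwich} gives
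\begin{equation}\label{exact}
\pi(\cS)\sim\frac{e^{U_k(\theta_*)}}{\sqrt{(1-\xi)\omega}}\,e^{-n\Phi}.
\end{equation}
Since $k\theta_*=s_x+o(1)$, a Riemann sum and \eqref{uj} show that
\[
U_k(\theta_*)-U(-1/k)=\sum_{j\ge1}u_j\big(e^{j\theta_*}\one_{\{j\le k\}}-e^{-j/k}\big)=\tfrac14f(s_x)+o(1).
\]
By \eqref{betaest} and \eqref{U}, we have $e^{U(-1/k)}\sim e^{-3/4}\sigma_d^{-1/2}(k/2)^{1/4}$. By Lemmas \ref{scaling} and \ref{saddle},
\[
(1-\xi)\omega\sim\frac{d-1}{d}\,a_d\,g''(s_x)\sqrt k=\sigma_d^{-1}g''(s_x)\sqrt k.
\]
The powers of $k$ and of $\sigma_d$ cancel in \eqref{exact}, leaving $\pi(\cS)\sim e^{-3/4}\Psi(x)e^{-n\Phi}$. \qed

\section{From the configuration model to simple graphs}\label{seccomp}

When $d$ grows, the configuration model is simple with vanishing probability, so conditioning on simplicity does not give Proposition \ref{compare}. Instead we compare the two expressions in \eqref{laws} for each graph $H$ separately. Define
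\[
S_1\coloneqq\frac1n\sum_vh_v,\qquad S_2\coloneqq\frac1n\sum_vh_v^2,\qquad S_3\coloneqq\frac1n\sum_{uv\in H}h_uh_v,
\]
and
\[
\Lambda(H)\coloneqq\frac{S_2}2-\frac{S_1^2}4-\frac{S_3-S_1S_2+S_1^3/2}{d-S_1}-\frac{(S_2-S_1^2)^2}{4(d-S_1)^2}.
\]

\begin{prop}\label{contain}
Let $H$ be a simple graph on $[n]$ with $\max_vh_v\le\min(d,\log n)$ and $dn-2m\ge dn/(2K)$. Then, uniformly in $H$ and in $3\le d\le n-1$,
\[
\PP(H\subset\GG(n,d))=Q(H)\,e^{\Lambda(H)+o(1)}.
\]
\end{prop}

\subsection{Proof of Proposition \ref{compare}}

On $\cA_B$, each $S_i$ is at most $B$ and $d-S_1\ge d/(2K)$, so $\Lambda$ is bounded in terms of $B$ and $K$. By \eqref{laws} and Proposition \ref{contain}, the two laws agree up to bounded factors on the simple graphs in $\cA_B$. Fixing a large $B$ and using \eqref{harris} proves the first claim.

For the second claim, consider percolation on any fixed simple $d$-regular graph. The means of $S_1,S_2,S_3$ do not depend on that graph. They are
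\[
\bar S_1=dp,\qquad\bar S_2=dp(1-p)+d^2p^2,\qquad\bar S_3=\tfrac12dp\,(1+(d-1)p)^2.
\]
One checks that $\bar S_3-\bar S_1\bar S_2+\bar S_1^3/2=dp(1-p)^2/2$. So the value of $\Lambda$ at these means is
\[
\frac{d^2p^2}4+\frac{dp(1-p)}2-\frac{p(1-p)}2-\frac{p^2}4=\frac{1+\eps}2+\frac{(1+\eps)^2}4=\frac34+o(1).
\]
Fix a small $\delta>0$, and let $\mathcal B$ be the set of simple $H\in\cA_B$ with $|S_i-\bar S_i|>\delta$ for some $i$. Let $S_i^{T}$ be $S_i$ with all terms that involve a degree above $T$ deleted. Charging each edge to its endpoint of larger degree, we see that
\[
0\le S_i-S_i^T\le\frac1n\sum_vh_v^3\one_{\{h_v>T\}}\le\frac1{Tn}\sum_vh_v^4.
\]
For large $T=T(B,\delta)$, this difference is at most $\delta/3$ both on $\cA_B$ and in expectation. Changing one edge changes $nS_i^T$ by $O(T^3)$, and $Np=O(n)$. So Lemma \ref{freedman} gives $\PP(\mathcal B)\le e^{-c'n}$ for some $c'=c'(B,\delta)>0$ and all large $n$. Since the two laws are comparable on $\mathcal B$, the mass $\pi(\mathcal B)$ is exponentially small too.

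By hypothesis and the first claim, both $\pi(\cS)$ and $\PP(\cS)$ are $e^{-o(n)}$. In view of \eqref{harris}, the set $(\cS\cap\cA_B)\setminus\mathcal B$ therefore carries a fraction at least $1-C/B-o(1)$ of the mass of $\cS$ under either law. On this set the ratio of the two laws is $\exp(3/4+O(\delta)+o(1))$. Letting $n\to\infty$, and then $\delta\to0$ and $B\to\infty$, completes the proof. \qed

\subsection{Proof of Proposition \ref{contain}: very sparse and very dense graphs}

Write $G\coloneqq\GG(n,d)$, $L\coloneqq\log n$ and $\bar d\coloneqq n-1-d$.

Suppose that $d\le n^{1/4}$. The $d$-regular graphs containing $H$ correspond to the graphs with degrees $r_v=d-h_v$ that share no edge with $H$. For these degrees, $M=n(d-S_1)$ and
\[
\frac1M\sum_vr_v^2=d-S_1+\frac{S_2-S_1^2}{d-S_1},\qquad\frac1M\sum_{uv\in H}r_ur_v=\frac{d^2S_1/2-dS_2+S_3}{d-S_1}.
\]
Apply Theorem \ref{mckay} to these graphs and to all $d$-regular graphs, and divide. After simplification the result is $Q(H)\exp(\Lambda(H)+O(d^3/n))$, as required.

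In the remaining cases $d>n^{1/4}$. The last two terms of $\Lambda(H)$ are then $O(L^4/d)=o(1)$, so it suffices to prove that
\begin{equation}\label{target}
\log\frac{\PP(H\subset G)}{Q(H)}=\frac mn+\frac1n\sum_v\binom{h_v}2-\frac{m^2}{n^2}+o(1),
\end{equation}
since the main term here equals $S_2/2-S_1^2/4$.

Suppose that $\bar d\le n^{1/4}$. Theorem \ref{mckay}, applied to the complement of $G$, gives $\PP(H\subset G)=\exp(-m\bar d/n+o(1))$; for $\bar d=0$ this is trivial. As $m\le nL/2$, expanding the products in $Q(H)$ gives
\[
Q(H)=\Big(\frac dn\Big)^m\exp\Big(-\frac1n\sum_v\binom{h_v}2+\frac{m^2}{n^2}+o(1)\Big),\qquad\Big(\frac dn\Big)^m=e^{-m(\bar d+1)/n+o(1)}.
\]
This proves \eqref{target} in this case.

\subsection{Proof of Proposition \ref{contain}: intermediate degrees}

Now assume that $D\coloneqq\min(d,\bar d)>n^{1/4}$, and put $q\coloneqq d/(n-1)$ and $\eta\coloneqq\sqrt{L/D}$. We will add the edges of $H$ one at a time, so we need conditional edge probabilities with relative error $o(1/(nL))$.

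A \emph{constraint} declares certain pairs of vertices to be edges and certain others to be non-edges, with each vertex lying in at most $2L$ declared pairs. The remaining pairs are \emph{free}. Fix a constraint that some $d$-regular graph satisfies, and let $\PP'$ be the law of $G$ conditioned on it. Write $P(uv)\coloneqq\PP'(uv\in G)$, and let $\Gamma(u)$ be the neighbourhood of $u$ in $G$.

For distinct vertices $u,u'$, let $\cV$ be the set of $w\notin\{u,u'\}$ for which both $uw$ and $u'w$ are free. Let $W=W_{uu'}$ be the set of $w\in\cV$ that are adjacent to exactly one of $u$ and $u'$. Put $X\coloneqq|W\cap\Gamma(u)|$ and $X'\coloneqq|W\cap\Gamma(u')|$. Since $G$ is regular and at most $4L$ vertices other than $u,u'$ lie outside $\cV$,
\begin{equation}\label{Wfacts}
|X-X'|\le4L,\qquad|W|\ge|\Gamma(u)\triangle\Gamma(u')|-4L-2.
\end{equation}
Redistributing $W$ between $u$ and $u'$, with $X$ fixed, preserves the degrees and the constraint. This gives the following resampling property.

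\begin{itemize}
\item[(R)] Given $W$, $X$, and the states of all pairs other than those between $\{u,u'\}$ and $W$, the set $W\cap\Gamma(u)$ is a uniformly random $X$-subset of $W$.
\end{itemize}

In particular, for $v\in\cV$,
\begin{equation}\label{trade}
P(uv)=\PP'(uv,u'v\in G)+\EE'\Big[\one_{\{v\in W\}}\frac{X}{|W|}\Big],
\end{equation}
and the same holds for $P(u'v)$ with $X'$ in place of $X$.

\begin{lem}\label{Wlarge}
For large $n$ and all distinct $u,u'$, we have $\PP'(|W_{uu'}|<D/10)\le e^{-D/20}$.
\end{lem}

\begin{proof}
Every $d$-regular graph satisfies $\sum_w|\Gamma(u)\triangle\Gamma(w)|=2d(n-d)\ge Dn$. Hence some $w\notin\{u,u'\}$ has $|\Gamma(u)\triangle\Gamma(w)|\ge D-1$, and so $|W_{uw}|\ge D/2$.

Fix $w\notin\{u,u'\}$, condition as in (R) for the pair $u,w$, and suppose that $t\coloneqq|W_{uw}|\ge D/2$. The conditioning determines $W_{uw}\cap\Gamma(u')$. By \eqref{Wfacts}, the set $W_{uw}\cap\Gamma(u)$ is uniform among $\binom{t}{t/2+O(L)}=2^te^{-o(t)}$ sets. By Hoeffding's inequality, at most $2^te^{-t/8}$ subsets of $W_{uw}$ differ from $W_{uw}\cap\Gamma(u')$ in at most $t/4$ elements. So with conditional probability at least $1-e^{-D/18}$ we have $|\Gamma(u)\triangle\Gamma(u')|\ge D/8$, and then $|W_{uu'}|\ge D/10$. A union bound over $w$ finishes the proof.
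\end{proof}

\begin{lem}\label{rough}
Every free pair $uv$ satisfies $P(uv)=q+O(L/n)$.
\end{lem}

\begin{proof}
By passing to complements we may assume that $d=D$. Let $P_{\max}$ be the largest value of $P$ on a free pair. For $v\in\cV$ we have $\PP'(v\in W)\le2P_{\max}$. So \eqref{Wfacts}, \eqref{trade} and Lemma \ref{Wlarge} give
\[
|P(uv)-P(u'v)|\le80LP_{\max}/D+e^{-D/20}.
\]
Any two free pairs $uv$ and $u'v'$ are linked by a chain $uv,\,uw,\,u'w,\,u'v'$ of free pairs, for a suitable $w$. Hence any two values of $P$ on free pairs differ by at most three times this bound. The average of these values is
\[
\frac{N-O(nL)}{\binom n2-O(nL)}=q+O(L/n).
\]
It follows that $P_{\max}\le2q$. The lemma follows because $q/D=1/(n-1)$.
\end{proof}

Note that $L/n\le\eta^2\min(q,1-q)$, so each free pair takes both states with positive probability. By induction, every constraint is satisfied by some $d$-regular graph. Applying Lemma \ref{rough} repeatedly also gives the following.

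\begin{itemize}
\item[(I)] Suppose that each vertex lies in at most $L+4$ declared pairs. Then each joint state of at most four free pairs has the probability it would have for independent Bernoulli$(q)$ variables, up to a factor $1+O(\eta^2)$.
\end{itemize}

We now feed this rough estimate back into \eqref{trade}.

\begin{lem}\label{fine}
Let $F$ be a simple graph on $[n]$ with degrees $f_v\le L$ and average degree $\bar f$. Put $r_v\coloneqq d-f_v$ and $M\coloneqq\sum_vr_v$. For every pair $uv\notin F$,
\[
\PP(uv\in G\mid F\subset G)=\frac{r_ur_v}{M}\Big(1+\frac{1+f_u+f_v-\bar f}{n}+O\Big(\frac{L\eta}n\Big)\Big).
\]
\end{lem}

\begin{proof}
Take the constraint $F\subset G$. Fix distinct $u,u'$ and a vertex $v\in\cV$. We first show that, if $E$ is a set of at most two free pairs other than $uv$ and $u'v$, then
\begin{equation}\label{inverse}
\EE'\Big[\frac{\one_{\{v\in W,\,E\subset G\}}}{|W|}\Big]=(1+O(\eta))\frac{q^{|E|}}n.
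\end{equation}
Condition further on $E\subset G$ and on one of the two ways in which $v\in W$ can occur, and write $\EE''$ for the resulting expectation. Let $w_0\coloneqq2nq(1-q)=\Theta(D)$. Writing $|W|$ as a sum of indicators and using (I), we find that $\EE''|W|=(1+O(\eta^2))w_0$ and $\EE''|W|^2=(1+O(\eta^2))w_0^2$. Hence $\EE''\big||W|-w_0\big|=O(\eta w_0)$. The set $W$ contains the corresponding set for the enlarged constraint, so Lemma \ref{Wlarge} gives
\[
\EE''\Big|\frac1{|W|}-\frac1{w_0}\Big|\le\frac{10}{Dw_0}\,O(\eta w_0)+e^{-D/20}=O(\eta/w_0).
\]
By (I), $\PP'(v\in W,\,E\subset G)=(1+O(\eta^2))\,2q(1-q)q^{|E|}$. This proves \eqref{inverse}.

Next, count the edges of $G\setminus F$ at $u$ and at $u'$:
\[
r_u=X+J+Z,\qquad r_{u'}=X'+J+Z'.
\]
Here $J$ is the number of common neighbours of $u$ and $u'$ in $\cV$, plus one if $uu'\in G\setminus F$. The variable $Z$ counts the neighbours of $u$ in $\mathcal N\coloneqq\{w\notin\{u,u'\}:uw\notin F,\ u'w\in F\}$, and $Z'$ and $\mathcal N'$ are defined symmetrically. Put $\Delta\coloneqq r_u-r_{u'}=f_{u'}-f_u=|\mathcal N|-|\mathcal N'|$. Then $r_{u'}X-r_uX'=\Delta J+r_uZ'-r_{u'}Z$, so \eqref{trade} gives
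\[
r_{u'}P(uv)-r_uP(u'v)=-\Delta\,\PP'(uv,u'v\in G)+\EE'\Big[\frac{\one_{\{v\in W\}}}{|W|}\big(\Delta J+r_uZ'-r_{u'}Z\big)\Big].
\]
Expand $J$, $Z$ and $Z'$ as sums of indicators, and apply (I) and \eqref{inverse}. Both $r_u$ and $r_{u'}$ equal $(1+O(\eta^2))nq$, and the pair $uu'$ contributes only $O(Lq/n)=O(Lq^2/d)$. So the right-hand side is
\[
-\Delta q^2+\Delta q^2+|\mathcal N'|q^2-|\mathcal N|q^2+O(L\eta q^2)=(f_u-f_{u'})q^2+O(L\eta q^2).
\]
Dividing by $r_uP(u'v)=(1+O(\eta^2))nq^2$, we get
\[
\frac{P(uv)/r_u}{P(u'v)/r_{u'}}=1+\frac{f_u-f_{u'}}n+O\Big(\frac{L\eta}n\Big).
\]
By the chains used in Lemma \ref{rough}, there is a number $\tau$ such that every free pair satisfies
\begin{equation}\label{shape}
P(uv)=\tau\,r_ur_v\Big(1+\frac{f_u+f_v}n\Big)\Big(1+O\Big(\frac{L\eta}n\Big)\Big).
\end{equation}
To find $\tau$, fix $u$ and sum over the $n-1-f_u$ vertices $v$ for which $uv$ is free. The left-hand side sums to $r_u$, while
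\[
\sum_vr_v\Big(1+\frac{f_u+f_v}n\Big)=M-(1+f_u)d+(f_u+\bar f)d+O(L^2)=M\Big(1+\frac{\bar f-1}n+O\Big(\frac{L^2}{dn}\Big)\Big).
\]
Since $L^2/d\le L\eta$, solving for $\tau$ and substituting into \eqref{shape} proves the lemma.
\end{proof}

Finally, order the edges of $H$ and apply Lemma \ref{fine} to each of them, with $F$ consisting of the earlier edges. The factors $r_ur_v$ multiply to $\wt(H)$. The factors $1/M$ multiply to
\[
\prod_{i=0}^{m-1}\frac1{dn-2i}=(1+O(L/d))\,\frac{(dn-2m-1)!!}{(dn-1)!!}.
\]
The quantities $1+f_u+f_v-\bar f$ add up to $m+\sum_v\binom{h_v}2-m(m-1)/n$. As $m\le nL/2$, the error terms add up to $O(L^2\eta)=o(1)$. This proves \eqref{target}, and with it Proposition \ref{contain}. \qed

\end{document}
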